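\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\proof}{\noindent\textbf{Proof:\ }}
\newcommand{\pbox}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sampling trajectories and the Nyquist rate\\ for Hermite windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the short-time Fourier transform with a window in the span of the Hermite functions $h_0,\dots,h_n$. We show that a curve of uniformly bounded local length allows stable reconstruction if and only if it is relatively dense. This follows from a density theorem for discrete sets: every separated set of lower Beurling density larger than $4n+1$ is a set of sampling. For every $n$, we prove that $4n+1$ is the best possible constant for the window $h_n$.
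\end{abstract}

\medskip
\noindent\textbf{MSC2020:} 42C15, 30G20, 30H20, 94A20
\newline
\textbf{Keywords:} Gabor frames, mobile sampling, Beurling density, polyanalytic functions

\section{Introduction}

A central aim of sampling theory is to decide from the geometry of a set whether the values of a function on that set determine the function in a stable way. The most satisfactory answers take the form of a Nyquist rate, a critical value of the Beurling density above which every separated set will do. For the Bargmann--Fock space this rate equals one \cite{lyu92,sewa92}, and Ortega-Cerd\`a \cite{orce98} extended the result to a description of all sampling measures. Arc length measures are of particular interest because they model sensors in motion, see \cite{janero21,unve13} for bandlimited functions.

We are concerned with these questions for the \emph{short-time Fourier transform}
$$
V_gf(z)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi i\xi t}\ud t,\qquad z=(x,\xi)\in\R^2 .
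$$
Given the window $g$, a Borel measure $\mu$ on $\R^2$ is a \emph{sampling measure} for the modulation space $M^p(\R)$ if there are $A,B>0$ with
\begin{equation}\label{eq:sampling}
A\|f\|_{M^p}^p\leq\int_{\R^2}|V_gf|^p\ud\mu\leq B\|f\|_{M^p}^p,\qquad f\in M^p(\R),
\end{equation}
see \cite{asc15}. If $\mu$ is the counting measure of a set $\Lambda$ and $p=2$, this says that $g$ and $\Lambda$ generate a Gabor frame. If $\mu$ is the Hausdorff measure $\H^1$ on a trajectory set $\Gamma$, then $\Gamma$ is called a \emph{Gabor sampling trajectory}.

Gabor sampling trajectories were introduced by Speckbacher \cite{sp21}. For the Gaussian window he deduced from \cite{orce98} that a $\varphi$-regular trajectory set is sampling exactly when its length in discs of some fixed radius is bounded above and below. For finite linear combinations of Hermite functions $h_n$, his main theorem establishes the sampling property of three families: equispaced concentric circles, dilates of a star shaped polygon, and polygonal spirals. Sets of positive area were treated in \cite{jasp20}.

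For discrete sets and Hermite windows, much is known about lattices. Gr\"ochenig and Lyubarskii \cite{grly07,grly09} proved that a lattice of density larger than $n+1$ gives a frame for every nonzero $g\in\mathrm{span}\{h_0,\dots,h_n\}$. This is sharp for that class of windows \cite{ulzl26}, and much finer information on lattices was obtained recently in \cite{fape26,le26,lishta26}. Faulhuber \cite{fa25} showed that the bound $n+1$ does not extend to general sets. He found periodic sets of density $3$, $5$ and $7$ that fail for $h_1$, $h_2$ and $h_3$ respectively, and asked whether sets of density larger than $n+1$ can fail for every $n\geq1$. To our knowledge, no sufficient condition in terms of the Beurling density alone was known for any $n\geq 1$.

Our first result shows that the shape of a trajectory plays no role.

\begin{theorem}\label{thm:main}
Let $0\neq g\in\mathrm{span}\{h_n:n\in\N_0\}$ and $1\leq p<\infty$. Let $\Gamma\subset\R^2$ be a trajectory set with at least one of the following properties:
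\begin{itemize}
\item[(a)] $\sup_{z}\H^1(\Gamma\cap B_r(z))\to0$ as $r\to0$,
\item[(b)] the diameters of the trajectories forming $\Gamma$ are bounded away from zero.
\end{itemize}
Then $\Gamma$ is a Gabor sampling trajectory for $M^p(\R)$ if and only if there are $m,M,R>0$ such that
\begin{equation}\label{eq:dense}
m\leq\H^1(\Gamma\cap B_R(z))\leq M,\qquad z\in\R^2 .
\end{equation}
\end{theorem}

Every $\varphi$-regular set satisfies (a). Property (b) holds for the three families in \cite{sp21} and for every single nonconstant curve. The main theorem of \cite{sp21} is thus reduced to an inspection of \eqref{eq:dense}, and the same inspection covers, for instance, all Archimedes spirals. One cannot drop both (a) and (b), see Remark~\ref{rem:knots}.

Theorem~\ref{thm:main} is a consequence of our second result, which determines the Nyquist rate of every Hermite function.

\begin{theorem}\label{thm:nyquist}
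Let $n\in\N_0$ and $1\leq p<\infty$.
\begin{itemize}
\item[(i)] Let $0\neq g\in\mathrm{span}\{h_0,\dots,h_n\}$, and let $\mu$ be a Borel measure with $\sup_z\mu(B_1(z))<\infty$. Suppose that there is an $s$-separated set $\Lambda$ with
\begin{equation}\label{eq:cond}
D^-(\Lambda)>4n+1\qquad\text{and}\qquad\inf_{\lambda\in\Lambda}\mu(B_{s/4}(\lambda))>0 .
\end{equation}
Then $\mu$ is a sampling measure for $M^p(\R)$. In particular, every separated set with $D^-(\Lambda)>4n+1$ generates a Gabor frame with $g$.
\item[(ii)] For every $D<4n+1$ there is a periodic set $\Lambda$ with $D^-(\Lambda)>D$ whose counting measure is not a sampling measure for $M^p(\R)$ with the window $h_n$.
\end{itemize}
\end{theorem}

Part (ii) answers Faulhuber's question affirmatively. We do not decide what happens at density exactly $4n+1$ when $n\geq2$, and for an individual window other than $h_n$ a smaller constant may suffice. The proof of (i) uses compactness and gives no explicit lower sampling bound.

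The constant comes from a recent theorem of Lundberg, Rosen and Zhang \cite{lurozh26}. They proved that a polynomial of degree $N$ in $z$ and $n$ in $\bar z$, $N>n\geq1$, with finitely many zeros has at most $(4n+1)N-5n$ of them; the case $n=1$ is due to Khavinson and Neumann \cite{khne06}. Their idea is to apply the Thom conjecture, proved in \cite{krmr94}, to a surface built from the polynomial, and we use their construction. Their theorem does not apply to our functions directly. These are transcendental, they may vanish on curves, and their zeros may disappear under polynomial approximation. We therefore prove a version that counts certain approximate zeros, and show that almost all points of a separated zero set are of this kind. For (ii) we realize radial examples of the type used in \cite{lurozh26} as short-time Fourier transforms with window $h_n$, and glue them along a packing of discs.

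Section~\ref{sec:prelim} collects the background material. In Section~\ref{sec:zeros} we bound the density of zeros of polyanalytic functions, and in Section~\ref{sec:sampling} we derive Theorem~\ref{thm:nyquist}(i) and Theorem~\ref{thm:main}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:nyquist}(ii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify $\R^2$ with $\C$, denote open discs by $B_R(z)$, and put $B_R=B_R(0)$. The symbol $\lesssim$ stands for an inequality up to a constant factor. A set $\Lambda\subset\C$ is \emph{$s$-separated} if distinct points of $\Lambda$ have distance at least $s$. It is \emph{periodic} if it is a finite union of translates of a lattice. Its lower Beurling density is
$$
D^-(\Lambda)=\liminf_{R\to\infty}\inf_{z\in\C}\frac{\#(\Lambda\cap B_R(z))}{\pi R^2}.
$$
As in \cite{sp21}, a \emph{trajectory} is the image of a continuous, locally rectifiable curve, and a \emph{trajectory set} is a countable union of trajectories.

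\subsection{Hermite windows and polyanalytic functions}

The Hermite function $h_n$ is the positive multiple of $(-1)^ne^{\pi t^2}\frac{d^n}{dt^n}e^{-2\pi t^2}$ with unit norm in $L^2(\R)$. The space $M^p(\R)$ consists of the tempered distributions for which $\|f\|_{M^p}=\|V_{h_0}f\|_{L^p}$ is finite. Replacing $h_0$ by any nonzero Schwartz function gives an equivalent norm \cite[Chapter 11]{gr01}.

A function $F$ is \emph{polyanalytic of order $n$} on a disc or plane $\Omega$ if $\bar\partial^{n+1}F=0$. Equivalently, $F(z)=F(z,\bar z)$, where
$$
F(z,w)=\sum_{k=0}^nF_k(z)w^k,\qquad F_k\text{ holomorphic on }\Omega .
$$
We denote this class by $\mathcal P_n(\Omega)$. We write $\vec F=(F_0,\dots,F_n)$ and
$$
[F](z)=|F(z)|e^{-\pi|z|^2/2}.
$$
The \emph{polyanalytic Fock space} $\mathbf F^p_n$ consists of all $F\in\mathcal P_n(\C)$ with $[F]\in L^p(\C)$.

Let $\D=\partial-\pi\bar z$ and $W_aF(z)=e^{\pi\bar az-\pi|a|^2/2}F(z-a)$. The shifts $W_a$ preserve $\mathcal P_n(\C)$, commute with $\D$, and satisfy
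$$
[W_aF](z)=[F](z-a),\qquad W_aW_b=e^{-\pi i\,\mathrm{Im}(a\bar b)}W_{a+b}.
$$
The Bargmann transform $\mathcal B$ maps $M^p(\R)$ isometrically onto $\mathbf F_0^p$, and for $g=\sum_{k=0}^nc_kh_k$ one has \cite{abgr12,grly09}
\begin{equation}\label{eq:bargmann}
|V_gf(\bar z)|=[F](z),\qquad\text{where}\quad F=\sum_{k=0}^n\frac{\overline{c_k}}{\sqrt{\pi^kk!}}\,\D^k\mathcal Bf\in\mathbf F^p_n .
\end{equation}
None of our hypotheses is affected by the reflection $z\mapsto\bar z$.

Since $\bar\partial^{n+1}$ is elliptic, every derivative of $F\in\mathcal P_n(\C)$ is bounded on $B_1$ by a constant times $\int_{B_2}|F|$. Hence locally bounded subsets of $\mathcal P_n(\C)$ are normal families. Applying the estimate to $W_{-z}F$ gives
\begin{equation}\label{eq:submean}
[F](z)\lesssim\int_{B_2(z)}[F],
\end{equation}
and shows that $[F]$ has Lipschitz constant $\lesssim\sup[F]$.

For $a\in\C$ we put $F^a(z,w)=F(a+z,\bar a+w)$. The coefficient vector of $F^a$ is $U(\bar a)\vec F(a+z)$, where $U(c)$ is the matrix of the substitution $w\mapsto w+c$ on polynomials of degree at most $n$. We have $U(c+c')=U(c)U(c')$ and
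\begin{equation}\label{eq:U}
(1+|c|)^{-n}|v|\lesssim|U(c)v|\lesssim(1+|c|)^n|v|,\qquad v\in\C^{n+1}.
\end{equation}
The entries of $U(\bar z)\vec F(z)$ are $\bar\partial^kF(z)/k!$. The interior estimate therefore shows that
\begin{equation}\label{eq:coeff}
[F](z)\leq e^{|z|}\text{ on }\C\qquad\Longrightarrow\qquad\log|\vec F(z)|\leq\tfrac\pi2|z|^2+O(1+|z|).
\end{equation}
Finally, for $F\neq0$ we let $\nu_F=\frac1{2\pi}\Delta\log|\vec F|$ be the Riesz measure of the subharmonic function $\log|\vec F|$.

\subsection{Two results from geometry}

\begin{theorem}[Kronheimer--Mrowka \cite{krmr94}]\label{thm:km}
A closed, connected, oriented surface that is smoothly embedded in $\CP^2$ and represents $d\geq1$ times the class of a line has genus at least $(d-1)(d-2)/2$.
\end{theorem}

\begin{theorem}[Bishop \cite{bi64}, see also {\cite[\S15.5]{ch89}}]\label{thm:bishop}
Let $X_j$ be analytic subsets of pure dimension one of a domain in $\C^2$, with uniformly bounded areas. Then a subsequence converges, in the sense of closed sets, to an analytic subset of pure dimension one or to the empty set.
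\end{theorem}

\section{Zeros of polyanalytic functions}\label{sec:zeros}

The goal of this section is the following uniqueness theorem.

\begin{theorem}\label{thm:zeros}
Let $0\neq F\in\mathcal P_n(\C)$ satisfy $\log|\vec F(z)|\leq\frac\pi2|z|^2+o(|z|^2)$ as $|z|\to\infty$. If $F$ vanishes on a separated set $\Lambda$, then
$$
\liminf_{R\to\infty}\frac{\#(\Lambda\cap B_R)}{\pi R^2}\leq4n+1 .
$$
\end{theorem}

Jensen's formula gives $\int_1^R\nu_F(B_r)\frac{\ud r}r\leq\frac\pi2R^2+o(R^2)$, and hence
\begin{equation}\label{eq:jensen}
\nu_F(B_R)=O(R^2),\qquad\liminf_{R\to\infty}\frac{\nu_F(B_R)}{\pi R^2}\leq1 .
\end{equation}
If $n=0$, then $\nu_F$ counts the zeros of $F$ and we are done. For the rest of the section we fix $n\geq1$ and a separation constant $s\in(0,1]$.

\subsection{Anchored points}

Let $\sigma(z,w)=(\bar w,\bar z)$. This is an isometric involution of $\C^2$ whose fixed points, the \emph{real points}, are $\hat\lambda=(\lambda,\bar\lambda)$, $\lambda\in\C$. We write $Z(P)\subset\C^2$ for the zero set of a holomorphic function $P(z,w)$.

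\begin{definition}\label{def:anchored}
Let $P$ be holomorphic near the closed ball of radius $s/2$ about $\hat\lambda$. We say that $P$ is \emph{anchored} at $\lambda$ if there are $r,\eps$ with $0<4\eps<r\leq s/8$ such that
\begin{itemize}
\item[(A.i)] some point of $Z(P)$ has distance less than $\eps$ from $\hat\lambda$,
\item[(A.ii)] $|x-y|>2\eps$ whenever $x\in Z(P)$ and $y\in\sigma Z(P)$ both lie in the shell $r\leq|\,\cdot-\hat\lambda|\leq4r$.
\end{itemize}
\end{definition}

We need two simple facts. First, if $\hat\lambda$ is an isolated point of $Z(P)\cap\sigma Z(P)$, then $P$ is anchored at $\lambda$: choose $r$ small and then $\eps$ small. Second, being anchored is an open condition. That is, if $P$ is anchored at $\lambda$, $P_j\to P$ uniformly on a neighborhood of the closed ball, and $\lambda_j\to\lambda$, then $P_j$ is anchored at $\lambda_j$ for large $j$. Indeed, (A.i) persists by Hurwitz's theorem and (A.ii) by compactness.

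A polynomial need not have any real zero near a point at which it is anchored. Nevertheless, such points obey the bound of \cite{lurozh26}. Steps 1 and 3 of the next proof follow that paper.

\begin{proposition}\label{prop:count}
Let $P$ be a polynomial of degree at most $N$ in $z$ and at most $n$ in $w$, where $N>n$. If $P$ is anchored at every point of a finite $s$-separated set $\Lambda$, then $\#\Lambda\leq(4n+1)N-5n$.
\end{proposition}

\proof \emph{Step 1:} Let $C\subset\CP^1\times\CP^1$ be the curve of bidegree $(N,n)$ defined by $P$. The curve $\sigma C$ has bidegree $(n,N)$ and is defined by $P^*(z,w)=\overline{P(\bar w,\bar z)}$. By Bertini's theorem, the pairs of polynomials of these bidegrees that define smooth, mutually transverse curves form a nonempty Zariski open set. The pairs $(P,P^*)$ form a real form of the space of all pairs, so a dense set of them belongs to this open set. Since being anchored is an open condition, we may assume that $C$ is smooth and transverse to $\sigma C$. Then $C$ is connected, has genus $(N-1)(n-1)$, and $C\cdot\sigma C=N^2+n^2$, see \cite[Section V.1]{ha77}.

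\emph{Step 2:} We deform $C$ so that it acquires a real point near each $\hat\lambda$. Fix $\lambda\in\Lambda$, with $r,\eps$ as in Definition~\ref{def:anchored}. As $C$ is irreducible and $N\geq2$, the meromorphic function $dw/dz$ on $C$ is not constant. So there is $x_0\in C$ with $|x_0-\hat\lambda|<\eps$ at which $|dw|\neq|dz|$. The map $(z,w)\mapsto w-\bar z$ from $C$ to $\C$ is a local diffeomorphism at $x_0$. Hence, for every $v\in\C^2$ close to $\hat\lambda-x_0$, we have $|v|<\eps$ and the translate $C+v$ contains a real point within distance $r$ of $\hat\lambda$.

The curves $C+v$ and $\sigma(C+v)$ are transverse in $\C^2$ unless $v-\sigma v$ is a critical value of the map $(x,y)\mapsto y-x$ on the affine part of $C\times\sigma C$. These critical values lie in a proper algebraic subset of $\C^2$. Such a set meets the totally real plane $\{v-\sigma v:v\in\C^2\}$ in a nowhere dense subset. We can therefore choose $v$ as above so that transversality holds.

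Let $0\leq\chi\leq1$ be smooth, with $\chi=1$ for $|x-\hat\lambda|\leq2r$, $\chi=0$ for $|x-\hat\lambda|\geq3r$, and $|\nabla\chi|\leq2/r$. Then $x\mapsto x+\chi(x)v$ is a diffeomorphism isotopic to the identity. The balls of radius $4r$ about the points $\hat\lambda$ are disjoint, so we can perform all these deformations at once. We obtain a smooth surface $S$ isotopic to $C$.

Let $y\in S\cap\sigma S$. If $\frac32r\leq|y-\hat\lambda|\leq\frac72r$ for some $\lambda$, then $y$ is within $\eps$ of a point of $C$ and of a point of $\sigma C$, both in the shell. This contradicts (A.ii). If $|y-\hat\lambda|<\frac32r$, then $S$ and $\sigma S$ agree with $C+v$ and $\sigma(C+v)$ near $y$. In the remaining case they agree with $C$ and $\sigma C$ near $y$. Thus $S$ and $\sigma S$ are transverse complex curves near each common point. When oriented by the isotopies from $C$ and $\sigma C$, they meet positively, and so
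$$
\#(S\cap\sigma S)=N^2+n^2 .
$$
Let $K$ be the number of fixed points of $\sigma$ on $S$. By construction, $K\geq\#\Lambda$.

\emph{Step 3:} Let $\Psi:\CP^1\times\CP^1\to\CP^2$ send $(z,w)$ to the unordered pair $\{z,\bar w\}$. In affine coordinates, $\Psi(z,w)=(z+\bar w,z\bar w)$. The fibers of $\Psi$ are the orbits of $\sigma$, and $\Psi$ is a local diffeomorphism away from the fixed points. At a fixed point, the kernel of $d\Psi$ is the $(-1)$-eigenspace of $d\sigma$. A vector of this eigenspace that is tangent to $S$ is also tangent to $\sigma S$, and hence is zero. So $\Psi|_S$ is an immersion. Its only multiple points are $(N^2+n^2-K)/2$ transverse double points, one for each two-element orbit in $S\cap\sigma S$.

Replacing the two discs through a double point by an annulus preserves the homology class and raises the genus by one \cite[Section 2.1]{gost99}. The map $\Psi$ sends the two rulings of $\CP^1\times\CP^1$ to lines, with opposite orientations. For a suitable orientation, the resulting embedded surface therefore has degree $N-n$. Theorem~\ref{thm:km} gives
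$$
(N-1)(n-1)+\frac{N^2+n^2-K}2\geq\frac{(N-n-1)(N-n-2)}2,
$$
that is, $K\leq(4n+1)N-5n$. \pbox

\subsection{Most zeros are anchored}

Non-isolated zeros of entire polyanalytic functions are known to lie on algebraic curves, see \cite{ba91}. The following lemma is a local substitute for this fact.

\begin{lemma}\label{lem:isolated}
For every $\eta>0$ there is $L\geq1$ with the following property. If $0\neq G\in\mathcal P_n(B_{2L})$ vanishes on an $s$-separated set $\Lambda\subset\overline{B_L}$, then $\hat\lambda$ is an isolated point of $Z(G)\cap\sigma Z(G)$ for all but at most $\eta L^2$ points $\lambda\in\Lambda$.
\end{lemma}

\proof Let $X$ be the union of the one-dimensional components of $Z(G)\cap\sigma Z(G)$ in $B_{2L}\times B_{2L}$. The exceptional points are those with $\hat\lambda\in X$. For all $z$ outside a discrete set, $X$ has at most $n$ points with first coordinate $z$. Since $\sigma X=X$, the same holds for the second coordinate. The area of a complex curve is the sum of the areas of its two coordinate projections, counted with multiplicity. Hence $L^{-1}X\subset B_2\times B_2$ has area at most $8\pi n$.

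Suppose that the claim fails along a sequence $L_j\to\infty$. By Theorem~\ref{thm:bishop} we may assume that $L_j^{-1}X_j$ converges to a set $X_\infty$ that is an analytic curve or empty. The compact set $E=\{z\in\overline{B_1}:\hat z\in X_\infty\}$ has area zero, because it is locally contained in the zero set of a nonzero real analytic function. Let $O$ be an open neighborhood of $E$ of area less than $\pi s^2\eta/4$. For large $j$, the discs of radius $s/(2L_j)$ about the rescaled exceptional points are disjoint and contained in $O$. So there are fewer than $\eta L_j^2$ of them, a contradiction. \pbox

\begin{lemma}\label{lem:stable}
Let $\eta$ and $L$ be as in Lemma~\ref{lem:isolated}. For every $A>0$ there is $\delta>0$ with the following property. Let $G,P\in\mathcal P_n(B_{2L})$ satisfy $G\neq0$,
$$
\nu_G(B_{2L})\leq A,\qquad\text{and}\qquad|\vec P-\vec G|\leq\delta|\vec G|\ \text{ on }B_{2L}.
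$$
If $G$ vanishes on an $s$-separated set $\Lambda\subset B_L$, then $P$ is anchored at all but at most $\eta L^2$ points of $\Lambda$.
\end{lemma}

\proof Suppose that $G_j,P_j,\Lambda_j$ are counterexamples for $\delta=1/j$. Multiplying $G_j$ and $P_j$ by a common zero-free holomorphic function of $z$ changes neither the hypotheses nor the conclusion. By the Riesz decomposition we may thus assume that
$$
\log|\vec G_j(z)|=\int_{B_{2L}}\log|z-\zeta|\ud\nu_{G_j}(\zeta),\qquad z\in B_{2L}.
$$
This function is at most $A\log(4L)$, and its mean over $B_1$ is at least $-A/2$. By Montel's theorem, a subsequence of $G_j$ converges locally uniformly to some $0\neq G\in\mathcal P_n(B_{2L})$. Then $P_j\to G$ as well.

Choose $\lfloor\eta L^2\rfloor+1$ points of $\Lambda_j$ at which $P_j$ is not anchored. Along a further subsequence they converge to equally many $s$-separated zeros of $G$ in $\overline{B_L}$. By Lemma~\ref{lem:isolated}, $G$ is anchored at one of these zeros. This is impossible, since being anchored is an open condition. \pbox

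The next lemma shows that the bound on the Riesz measure holds around most centers.

\begin{lemma}\label{lem:average}
Let $F$ be as in Theorem~\ref{thm:zeros} and $L\geq1$. Then $\int_{B_R}\nu_{F^a}(B_{2L})\ud a=O(R^2)$ as $R\to\infty$.
\end{lemma}

\proof Put $u_a(z)=\log|U(\bar a)\vec F(z)|$ and $u(z)=u_z(z)$. By \eqref{eq:U}, outside the discrete zero set of $\vec F$,
\begin{equation}\label{eq:ua}
|u_a(z)-u_b(z)|\lesssim\log(2+|a-b|).
\end{equation}
Fix smooth compactly supported functions $\chi\geq1_{B_{2L}}$ and $\psi\geq1_{B_1}$. With a constant $C$ independent of $a$,
$$
2\pi\nu_{F^a}(B_{2L})\leq\int\Delta\chi(z-a)u_a(z)\ud z\leq\int\Delta\chi(z-a)u(z)\ud z+C .
$$
We multiply by $\psi(a/R)$ and integrate over $a$. The function $\chi_R=\chi*\psi(\cdot/R)$ is supported in a disc of radius $O(R)$, and satisfies $\chi_R=O(1)$ and $\Delta\chi_R=O(R^{-2})$. By \eqref{eq:ua}, $u=u_0+O(\log R)$ on its support. Therefore
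$$
2\pi\int_{B_R}\nu_{F^a}(B_{2L})\ud a\leq\int u\,\Delta\chi_R+O(R^2)=2\pi\int\chi_R\ud\nu_F+O(R^2),
$$
and the claim follows from \eqref{eq:jensen}. \pbox

\subsection{Polynomial approximation}

Lemma~\ref{lem:stable} requires a small error relative to $|\vec F|$, which may be far below $e^{\pi|z|^2/2}$. We therefore approximate $F$ up to a zero-free factor.

\begin{lemma}\label{lem:approx}
Let $F$ be as in Theorem~\ref{thm:zeros} and $0<\eta<1$. Let $R$ be large and such that $\vec F$ has no zero on $|z|=R$. Then there are a polynomial $P$, of degree at most $\nu_F(B_R)+2R$ in $z$ and at most $n$ in $w$, and a zero-free holomorphic function $\Theta$ on $B_R$, such that
$$
|\Theta\vec P-\vec F|\leq CR^2(1-\eta)^R\,|\vec F|\qquad\text{on }B_{(1-\eta)R},
$$
where $C$ does not depend on $R$.
\end{lemma}

\proof Let $b$ be uniformly distributed on the unit sphere of $\C^{n+1}$, and put $\phi_b=\sum_kb_kF_k$. Let $N_b$ be the number of zeros of $\phi_b$ in $B_R$, counted with multiplicity, and let $I_b$ be the mean of $|\vec F|/|\phi_b|$ over the circle $|z|=R$. By unitary invariance, $\mathbb E\log|\phi_b|-\log|\vec F|$ is constant. Taking Laplacians gives $\mathbb EN_b=\nu_F(B_R)$. Likewise, $\mathbb EI_b=\mathbb E|b_0|^{-1}=:\kappa<\infty$. Fix $b$ with
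$$
N_b+I_b\leq\nu_F(B_R)+\kappa .
$$
Since $I_b$ is finite, $\phi_b$ has no zero on the circle.

Let $Q$ be the monic polynomial of degree $N_b$ with the same zeros as $\phi_b$ in $B_R$, and put $\Theta=\phi_b/Q$. Collecting principal parts, we write $\vec F/\phi_b=\vec T/Q+\vec E$, where $\deg\vec T<N_b$ and $\vec E$ is holomorphic on $\overline{B_R}$. The function $\vec T/Q$ is holomorphic for $|z|\geq R$ and vanishes at infinity. Hence the $k$-th Taylor coefficient of $\vec E$ equals
$$
\frac1{2\pi i}\int_{|z|=R}\frac{\vec F(z)}{\phi_b(z)}\frac{\ud z}{z^{k+1}},
$$
and has norm at most $I_bR^{-k}$. Let $\vec E_R$ be the Taylor polynomial of $\vec E$ of degree $\lfloor R\rfloor$, and put $\vec P=\vec T+Q\vec E_R$. Its degree is at most $\nu_F(B_R)+\kappa+R$. On $B_{(1-\eta)R}$ we have
$$
|\Theta\vec P-\vec F|=|\phi_b|\,|\vec E_R-\vec E|\leq|\vec F|\,I_b\,\eta^{-1}(1-\eta)^R,
$$
and $I_b=O(R^2)$ by \eqref{eq:jensen}. \pbox

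\noindent\textbf{Proof of Theorem~\ref{thm:zeros}:} Let $\Lambda$ be $s$-separated and $0<\eta<1/4$. Take $L$ from Lemma~\ref{lem:isolated}. By Lemma~\ref{lem:average} we can fix $A$ such that, for all large $R$, the set of $a\in B_R$ with $\nu_{F^a}(B_{2L})>A$ has area at most $\eta R^2$. Take $\delta$ from Lemma~\ref{lem:stable}, and let $R,P,\Theta$ be as in Lemma~\ref{lem:approx}.

By \eqref{eq:U}, recentering at $a\in B_R$ increases the relative error of the approximation by a factor $O(R^{2n})$ at most. So for large $R$ and every $a\in B_{(1-2\eta)R}$, the functions $F^a$ and $(\Theta P)^a$ satisfy the approximation hypothesis of Lemma~\ref{lem:stable}.

Let $\Lambda^*$ be the set of points of $\Lambda\cap B_{(1-3\eta)R}$ at which $P$ is not anchored. For $a\in B_{(1-2\eta)R}$ with $\nu_{F^a}(B_{2L})\leq A$, Lemma~\ref{lem:stable} gives $\#(\Lambda^*\cap B_L(a))\leq\eta L^2$. For all other $a$, this number is at most $C_sL^2$, where $C_s$ denotes constants depending only on $s$. Hence
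$$
\pi L^2\,\#\Lambda^*=\int_{B_{(1-2\eta)R}}\#(\Lambda^*\cap B_L(a))\ud a\leq\pi\eta L^2R^2+C_s\eta L^2R^2 .
$$
The annulus $B_R\setminus B_{(1-3\eta)R}$ contains at most $C_s\eta R^2$ points of $\Lambda$. We apply Proposition~\ref{prop:count} to the remaining points and obtain
$$
\#(\Lambda\cap B_R)\leq(4n+1)\big(\nu_F(B_R)+2R\big)+C_s\eta R^2 .
$$
This holds for all large $R$ outside a discrete set. By \eqref{eq:jensen}, the lower limit in question is at most $4n+1+C_s\eta$. Now let $\eta\to0$. \pbox

\section{Sampling measures and trajectories}\label{sec:sampling}

\subsection{From uniqueness to sampling}

We use Beurling's method of weak limits, which was adapted to the short-time Fourier transform in \cite{asc15,grorro15}. Since Theorem~\ref{thm:zeros} tolerates exponential growth of $[F]$, a direct argument is available.

\begin{proposition}\label{prop:fock}
Let $1\leq p<\infty$, and let $\mu$ and $\Lambda$ be as in Theorem~\ref{thm:nyquist}(i). Then
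$$
\int_\C[F]^p\ud z\lesssim\int_\C[F]^p\ud\mu\lesssim\int_\C[F]^p\ud z,\qquad F\in\mathbf F_n^p .
$$
\end{proposition}

\proof The upper estimate follows from \eqref{eq:submean}, H\"older's inequality and Fubini's theorem. For the lower estimate, put
$$
F^\sharp(z)=\sup_{\zeta\in\C}e^{-|z-\zeta|}[F](\zeta),\qquad m_\lambda(F)=\min_{|\zeta-\lambda|\leq s/4}[F](\zeta).
$$
By \eqref{eq:submean}, $F^\sharp\lesssim e^{-|\cdot|}*[F]$. So $F^\sharp$ is finite and $\|F^\sharp\|_{L^p}\leq C_0\|[F]\|_{L^p}$. Let $\eps=1/(2C_0)$. We claim that there is $K>0$ such that
\begin{equation}\label{eq:local}
[F](z)\leq\eps F^\sharp(z)+K\sum_{\lambda\in\Lambda\cap B_K(z)}m_\lambda(F),\qquad z\in\C,\ F\in\mathbf F^p_n .
\end{equation}

Suppose that \eqref{eq:local} fails for $K=j$, a point $z_j$ and a function $G_j$, for every $j\in\N$. After applying $W_{-z_j}$ and normalizing, we have
$$
[G_j](z)\leq e^{|z|},\qquad[G_j](0)>\eps,\qquad m_\lambda(G_j)<1/j\quad\text{for }\lambda\in(\Lambda-z_j)\cap B_j .
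$$
For each $\lambda\in\Lambda-z_j$ choose a point at which $m_\lambda(G_j)$ is attained. These points form an $s/2$-separated set $\Lambda_j$. Along a subsequence, $G_j$ converges locally uniformly to some $G\in\mathcal P_n(\C)$, and $\Lambda_j$ converges as a closed set to an $s/2$-separated set $\Lambda'$. Then $G(0)\neq0$, $[G](z)\leq e^{|z|}$, and $G$ vanishes on $\Lambda'$. Moreover,
$$
\#(\Lambda'\cap\overline{B_R})\geq\inf_z\#(\Lambda\cap B_{R-s}(z)),\qquad R>s .
$$
As $D^-(\Lambda)>4n+1$, this contradicts \eqref{eq:coeff} and Theorem~\ref{thm:zeros}. So \eqref{eq:local} holds.

We now take $L^p$-norms in \eqref{eq:local} and absorb the first term on the right. The discs $B_K(\lambda)$ have bounded overlap and the discs $B_{s/4}(\lambda)$ are disjoint. With \eqref{eq:cond} we get
$$
\int_\C[F]^p\ud z\lesssim\sum_{\lambda\in\Lambda}m_\lambda(F)^p\lesssim\sum_{\lambda\in\Lambda}\int_{B_{s/4}(\lambda)}[F]^p\ud\mu\leq\int_\C[F]^p\ud\mu .
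$$
\pbox

Theorem~\ref{thm:nyquist}(i) follows from Proposition~\ref{prop:fock} and \eqref{eq:bargmann}.

\begin{remark}
(i) Proposition~\ref{prop:fock} concerns the whole space $\mathbf F_n^p$. By the correspondence in \cite{ab10}, every separated set with $D^-(\Lambda)>4n+1$ therefore generates a Gabor superframe with the vector window $(h_0,\dots,h_n)$.

(ii) If $z_1,\dots,z_k\in[0,1)^2$ are distinct zeros of the Zak transform of $g$, then $\bigcup_j(z_j+\Z^2)$ does not generate a frame with $g$ \cite[Theorem 3.1]{fa25}. Hence the Zak transform of a nonzero $g\in\mathrm{span}\{h_0,\dots,h_n\}$ has at most $4n+1$ zeros in $[0,1)^2$.
\end{remark}

\subsection{Gabor sampling trajectories}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:} Let $\mu=\H^1|_\Gamma$. The necessity of \eqref{eq:dense} is due to Ascensi \cite{asc15}, and we recall the argument. Testing \eqref{eq:sampling} with time-frequency shifts of $g$ shows that $\int|V_gg(\zeta-z)|^p\ud\mu(\zeta)$ is bounded above and below, uniformly in $z$. As $V_gg$ is continuous and $V_gg(0)\neq0$, the upper bound gives $\sup_z\mu(B_R(z))<\infty$ for every $R$. As $V_gg$ decays rapidly, the contribution of $|\zeta-z|\geq R$ to the integral then tends to zero as $R\to\infty$, uniformly in $z$. This yields the lower bound in \eqref{eq:dense}.

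Conversely, assume \eqref{eq:dense}, and let $g\in\mathrm{span}\{h_0,\dots,h_n\}$. Fix an integer $K>(4n+1)(2R+3)^2$. We claim that there are $s\in(0,1]$ and $\delta>0$ such that every disc $B_{R+1}(z)$ contains $K$ points $\lambda$ that are $s$-separated and satisfy $\mu(B_{s/4}(\lambda))\geq\delta$. Granting this, the union of these points over $z\in(2R+3)\Z^2$ satisfies \eqref{eq:cond}, and Theorem~\ref{thm:nyquist}(i) applies.

In case (a), choose $s$ such that every disc of radius $s$ has measure at most $m/(2K)$. The disc $B_R(z)$ can be covered by $J$ discs of radius $s/8$, with $J$ independent of $z$. Suppose that fewer than $K$ points have been selected. After removing the discs of radius $s$ about them from $B_R(z)$, we are left with a set $E$ of measure at least $m/2$. One of the $J$ discs meets $E$ in a set of measure at least $\delta=m/(2J)$. We select the next point in this set.

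In case (b), let all diameters exceed $2d$, where $0<d\leq1$. Put $s=d/K$ and pick $z_0\in\Gamma\cap B_R(z)$. A trajectory through $z_0$ leaves $B_d(z_0)$, so it contains points $\lambda_k$ with $|\lambda_k-z_0|=ks$ for $0\leq k<K$. These points are $s$-separated. The trajectory joins each $\lambda_k$ to the boundary of $B_{s/4}(\lambda_k)$, so we may take $\delta=s/4$. \pbox

\section{Sharpness of the rate}\label{sec:sharp}

\subsection{A model with many zeros}

Write $t=\pi|z|^2$. The binomial theorem gives
\begin{equation}\label{eq:laguerre}
\D^nz^{N+n}=z^N\ell_N(t),\qquad\ell_N(t)=\sum_{k=0}^n\binom nk\frac{(N+n)!}{(N+k)!}(-t)^k .
\end{equation}
Here $\ell_N=n!L_n^{(N)}$ is a Laguerre polynomial. In particular, $\ell_0$ has $n$ simple positive zeros. As $N\to\infty$ we have, locally uniformly in $u$ and $x$,
\begin{equation}\label{eq:asymp}
N^{-n}\ell_N(Nu)\to(1-u)^n,\qquad(2/N)^{n/2}\ell_N\big(N+x\sqrt{2N}\big)\to(-1)^nH_n(x),
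\end{equation}
where $H_n$ is the Hermite polynomial, which has $n$ simple real zeros. The first limit is immediate from \eqref{eq:laguerre}, and the second is \cite[(18.7.26)]{dlmf}.

The function $\D^n(z^{N+n}-r^Nz^n)$ thus has the radial form considered in \cite[Section 4]{lurozh26}. We need a count of its zeros that survives a perturbation.

\begin{lemma}\label{lem:model}
Fix $c>0$, let $N$ be sufficiently large, and define $r>0$ by $\pi r^2=e^{-c}N$. Let $E$ be continuous on $\Omega_N=\{z:0<\pi|z|^2\leq N+N^{2/3}\}$ with $|E|\leq e^{-cN}$. Then
$$
\Phi(z)=\ell_N(t)-(r/z)^N\ell_0(t)+E(z)
$$
has at least $(4n+1)N$ distinct zeros in $\Omega_N$.
\end{lemma}

\proof \emph{Step 1:} We use the Poincar\'e--Miranda theorem: a continuous map from a rectangle to $\R^2$ has a zero in the interior if one component has strictly opposite signs on one pair of opposite sides, and the other component on the other pair.

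Let $\theta=\arg z$. On an annulus $\{t\in I\}$, with $I\subset(0,\infty)$ a compact interval, consider a function
$$
X(t)+Y(t)e^{\pm iN\theta}+E_1(z),
$$
where all terms are continuous, $X$ and $Y$ are real, and $|E_1|<|Y|/2$.
\begin{itemize}
\item[(I)] If $X$ has opposite signs at the endpoints of $I$ and $|X|>2|Y|$ there, then the function has at least $2N$ zeros. Indeed, its real part has opposite signs on the two boundary circles, and its imaginary part has alternating signs on the $2N$ rays where $|\sin N\theta|=1$.
\item[(II)] If $X$ has no zero in $I$, $|X|>2|Y|$ at one endpoint and $|X|<|Y|/2$ at the other, then the function has at least $N$ zeros. Indeed, write it as $X+Ye^{\pm iN\theta}(1+E_2)$ with $|E_2|<1/2$. It vanishes if $\log|Y(1+E_2)/X|=0$ and $\pm N\theta+\arg(1+E_2)\in\theta_0+2\pi\Z$, where $\theta_0\in\{0,\pi\}$ is determined by the sign of $XY$. The logarithm has opposite signs on the two boundary circles, and $|\arg(1+E_2)|<\pi/6$. So there is a zero in each of the $N$ sectors $|\pm N\theta-\theta_0-2\pi k|\leq\pi/2$.
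\end{itemize}

\emph{Step 2:} We have $\Phi=\alpha(t)+\beta(t)e^{-iN\theta}+E$, where
$$
\alpha(t)=\ell_N(t),\qquad\beta(t)=-(e^{-c}N/t)^{N/2}\ell_0(t).
$$
We consider $2n+1$ annuli, which are disjoint and contained in $\Omega_N$ for large $N$.

Take fixed small intervals about the $n$ zeros of $\ell_0$. On them $\alpha\sim N^n$, by \eqref{eq:asymp}. At the endpoints of each interval, $\beta$ has opposite signs and $|\beta|$ grows faster than any power of $N$. Applying (I) to $e^{iN\theta}\Phi$, with $X=\beta$ and $Y=\alpha$, gives $2nN$ zeros.

On the interval $[e^{-3c/2}N,e^{-c/2}N]$, both $|\ell_N|$ and $|\ell_0|$ are comparable to $N^n$. Hence $|\beta/\alpha|$ is comparable to $e^{cN/4}$ at the left endpoint and to $e^{-cN/4}$ at the right one. Applying (II) to $e^{iN\theta}\Phi$, with $X=\beta$ and $Y=\alpha$, gives $N$ zeros.

Finally, let $t=N+x\sqrt{2N}$, where $x$ ranges over fixed small intervals about the $n$ zeros of $H_n$. Here $|\beta|=e^{-cN/2+O(\sqrt N)}$, so $|E|<|\beta|/2$. By \eqref{eq:asymp}, $\alpha$ has opposite signs and size comparable to $N^{n/2}$ at the endpoints of each interval. Applying (I) to $\Phi$, with $X=\alpha$ and $Y=\beta$, gives $2nN$ further zeros. \pbox

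\subsection{Periodic sets that are not sampling}

The zeros of the model lie in a disc of area $N+o(N)$. We now place copies of the model in a nearly space filling family of discs.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:nyquist}(ii):} \emph{Step 1:} Fix $\eps\in(0,1)$ with $(4n+1)(1-\eps)^2>D$. By Vitali's covering theorem there are finitely many disjoint closed discs in $(0,1)^2$, with centers $a_j$ and radii $\rho_j$, such that $\sum_j\pi\rho_j^2>1-\eps$. For a large even integer $T$ put
$$
R_j=T\rho_j,\qquad N_j=\lfloor(1-\eps)\pi R_j^2\rfloor,\qquad M_j=N_j+n\leq\pi R_j^2 .
$$
Let $\mathcal V$ be the space of tuples $\psi=(\psi_j)$ of holomorphic polynomials with $\deg\psi_j\leq M_j$, normed by $\|\psi\|=\max_j\max_{|z|=R_j}[\psi_j](z)$. For $|z|\geq R_j$, the maximum principle and the inequality $M_j\log(|z|/R_j)\leq\pi R_j(|z|-R_j)$ give
\begin{equation}\label{eq:decay}
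[\psi_j](z)\leq\|\psi\|\,(|z|/R_j)^{M_j}e^{-\pi(|z|^2-R_j^2)/2}\leq\|\psi\|\,e^{-\pi(|z|-R_j)^2/2}.
\end{equation}
Define the entire functions
$$
\phi_0=\sum_jW_{Ta_j}\psi_j,\qquad\phi=\sum_{\omega\in T\Z^2}W_\omega\phi_0 .
$$
Since $T$ is even, $W_\omega\phi=\phi$ for all $\omega\in T\Z^2$. Hence $[\D^n\phi]$ is $T\Z^2$-periodic.

Write $W_{-Ta_j}\phi=\psi_j+\mathcal E_j\psi$. The discs $B_{R_k}(Ta_k+\omega)$ arise by dilating a fixed periodic family of discs with positive gaps by the factor $T$. So \eqref{eq:decay} provides $c>0$, independent of $T$, such that for all large $T$
\begin{equation}\label{eq:interaction}
[\mathcal E_j\psi](z)\leq e^{-2cT^2}\|\psi\|,\qquad|z|\leq R_j .
\end{equation}

\emph{Step 2:} Let $\Pi_j$ be the Taylor truncation at degree $M_j$. By \eqref{eq:interaction} and Cauchy's estimates, the operator $\psi\mapsto(\Pi_j\mathcal E_j\psi)_j$ on $\mathcal V$ has norm at most $(\max_jM_j+1)e^{-2cT^2}\leq1/2$. Define $r_j<R_j$ by $\pi r_j^2=e^{-c}N_j$, and put $\gamma_j=e^{\pi R_j^2/2}R_j^{-M_j}$. The system
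$$
\psi_j+\Pi_j\mathcal E_j\psi=\gamma_j\big(z^{N_j+n}-r_j^{N_j}z^n\big)
$$
has a right-hand side of norm at most $2$. It therefore has a solution with $\|\psi\|\leq4$, which we now fix. Dropping the index $j$, we obtain from \eqref{eq:interaction}
$$
\gamma^{-1}W_{-Ta}\phi=z^{N+n}-r^Nz^n+\tau(z),\qquad\tau(z)=\sum_{k>M}\tau_kz^k,\qquad|\tau_k|\leq4e^{-2cT^2}R^{M-k}.
$$
In particular, $\phi\neq0$. For large $T$ we have $\Omega_N\subset B_{(1-\eps/3)R}$. On this disc, with constants independent of $T$,
$$
|\tau^{(i)}(z)|\leq4e^{-2cT^2}|z|^{M-i}\sum_{k>M}k^i(1-\eps/3)^{k-M}\lesssim e^{-2cT^2}T^{2i}|z|^{M-i},\qquad0\leq i\leq n .
$$
Consequently,
$$
|\D^n\tau(z)|\lesssim\sum_{i=0}^n|z|^{n-i}|\tau^{(i)}(z)|\lesssim T^{2n}e^{-2cT^2}|z|^N .
$$
As $N\leq T^2$, the function $E=z^{-N}\D^n\tau$ satisfies $|E|\leq e^{-cN}$ on $\Omega_N$ for large $T$. By \eqref{eq:laguerre} and Lemma~\ref{lem:model}, $\D^n\phi$ has at least $(4n+1)N_j$ zeros in $B_{R_j}(Ta_j)$.

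Choose that many zeros in each of these discs, and let $\Lambda$ consist of their translates by $T\Z^2$. This is a periodic set on which $\D^n\phi$ vanishes. Its density is $(4n+1)T^{-2}\sum_jN_j$, which exceeds $D$ if $T$ is large.

\emph{Step 3:} Now keep $T$ fixed, and put
$$
G=\D^n\phi,\qquad G_K=\D^n\sum_{|\omega|\leq K}W_\omega\phi_0,\qquad K\geq1 .
$$
The function $G$ is nonzero, because its coefficient of $\bar z^n$ is $(-\pi)^n\phi$. Since $[\D^n\phi_0](z)\lesssim e^{-2|z|}$, the functions $[G_K]$ are uniformly bounded, and
$$
[G-G_K](z)\lesssim e^{|z|-K}\quad\text{for }|z|\leq K,\qquad[G_K](z)\lesssim e^{K-|z|}\quad\text{for }|z|\geq K .
$$
As $[G]$ is periodic and vanishes on $\Lambda$, it follows that for large $K$
\begin{equation}\label{eq:fail}
\int_\C[G_K]^p\ud z\gtrsim K^2,\qquad\sum_{\lambda\in\Lambda}[G_K](\lambda)^p\lesssim K .
\end{equation}
By \eqref{eq:bargmann}, $[G_K](z)=|V_{h_n}f_K(\bar z)|$ for some $f_K\in M^p(\R)$. So the lower bound in \eqref{eq:sampling} fails for the counting measure of the reflected set $\{\bar\lambda:\lambda\in\Lambda\}$. \pbox

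\begin{remark}\label{rem:knots}
Let $\Lambda$ be the set constructed above and $s\leq1$ a separation constant for it. For each $\lambda\in\Lambda$, take a simple arc of length one through $\lambda$ inside the disc of radius $\frac s4e^{-|\lambda|}$ about $\lambda$. The union $\Gamma$ of these arcs satisfies \eqref{eq:dense}. The functions $[G_K]$ are uniformly Lipschitz, so \eqref{eq:fail} gives $\int_\Gamma[G_K]^p\ud\H^1\lesssim K$. Thus the reflection of $\Gamma$ is not a Gabor sampling trajectory for $h_n$. This shows that Theorem~\ref{thm:main} needs a hypothesis such as (a) or (b), and that the constant in \eqref{eq:cond} is sharp also for arc length measures.
\end{remark}

\begin{remark}
For $n=1$ the inequality $D^-(\Lambda)>5$ has to be strict. Let $\phi$ be the Weierstrass sigma function of the hexagonal lattice of density one. Then $[\phi]$ is periodic, and $\D\phi=\phi\,\partial\log[\phi]^2$ away from the lattice. By symmetry, $[\phi]$ has critical points at the three half-periods and at the centers of the two triangles of a cell. These are the five critical points of the Green function of the hexagonal torus \cite{beer16,liwa10}. Hence $V_{h_1}f$ vanishes on a periodic set of density $5$ for some nonzero $f\in M^\infty(\R)$. This set does not generate a frame, since a Gabor frame with a Schwartz window is also sampling for $M^\infty(\R)$ \cite{grorro15}.
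\end{remark}

\end{document}
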